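# Hecke eigensystems on arbitrary Hecke-stable subschemes of Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reppen proved that on a compact Shimura variety of abelian type with good reduction, all nonempty closed Hecke-stable subschemes of the special fibre carry the same Hecke eigensystems in $H^0$. We remove both compactness and closedness. In the compact case we also treat all cohomological degrees. For Hodge type we allow every prime $p$ and every level at $p$, and we deduce that the mod $p$ eigensystems of holomorphic cusp forms do not depend on the level at $p$. The main geometric step is that every nonempty closed Hecke-stable subset contains a finite Hecke orbit.

## 1. Introduction

### 1.1. Setting

Let $(G,X)$ be a Shimura datum, $L$ the centralizer of a Hodge cocharacter, $p$ a prime and $k=\overline{\mathbb F}_p$. Put $\Gamma=G(\mathbb A_f^p)$. Fix compact open subgroups $K_p\subset G(\mathbb Q_p)$ and $K\subset\Gamma$, with $K$ sufficiently small.

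We consider two cases. In each, $\mathfrak o$ is a complete discrete valuation ring with residue field $k$, uniformizer $\varpi$ and fraction field $F$. We specify a normal flat $\mathfrak o$-model $\mathscr S_K$ of the Shimura variety of level $K_pK$, and a family $\mathfrak V$ of automorphic vector bundles on it.

**(A)** *Abelian type, with $p>2$, $K_p$ hyperspecial and $G=G^c$.* These are the standing hypotheses of [Re]. Here $\mathfrak o=W(k)$ and $\mathscr S_K$ is the integral canonical model. The family $\mathfrak V$ consists of the bundles $\mathscr V(\eta)$ for $L$-dominant weights $\eta$.

**(B)** *Hodge type, with $p$ and $K_p$ arbitrary.* Here $F$ is a finite extension of $W(k)[1/p]$ which contains the reflex field and splits $G$. By Zarhin's trick, choose a Siegel embedding with a self-dual lattice whose $p$-adic completion is $K_p$-stable. As in [MP], $\mathscr S_K$ is the normalization, in the Shimura variety over $F$, of the moduli scheme $\mathscr A_{\tilde K}$ of principally polarized abelian $g$-folds with neat prime-to-$p$ level $\tilde K\supset K$. Let $A$ be the universal abelian scheme. Put $\mathcal W=\operatorname{gr}H^1_{\rm dR}(A)$ and $\omega=\det\operatorname{Fil}^1H^1_{\rm dR}(A)$. The family $\mathfrak V$ consists of the bundles $\mathcal W^{\otimes a}\otimes(\mathcal W^\vee)^{\otimes b}\otimes\omega^{c}$ with $a,b,c\ge0$.

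Write $S_K$ for the special fibre. The group $\Gamma$ acts on the right on $\mathscr S=\varprojlim_K\mathscr S_K$ and $S=\varprojlim_K S_K$. A *Hecke-stable* subscheme $Y$ is a $\Gamma$-stable subscheme which is the preimage of a subscheme $Y_K\subset\mathscr S_K$.

Let $\mathbb T$ be any $\mathfrak o$-subalgebra of the Hecke algebra $\mathfrak o[K\backslash\Gamma/K]$, not necessarily commutative. For a $\mathbb T$-module $M$, let $\operatorname{JH}M$ be the set of isomorphism classes of simple subquotients of those $\mathbb T$-submodules of $M$ that are finitely generated over $\mathfrak o$. If $\mathbb T$ is the usual unramified Hecke algebra and $\varpi M=0$, this is the set of systems of eigenvalues of Hecke eigenvectors in $M$.

Let $C(\mathscr V)\subset H^0(\mathscr S_K,\mathscr V)$ consist of the sections that are cusp forms on the generic fibre. This means that over $F$ they extend to sections of the subcanonical extension on a toroidal compactification. Put
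$$\mathcal E=\bigcup_{\mathscr V\in\mathfrak V}\operatorname{JH}\big(C(\mathscr V)/\varpi\big).$$
Each $C(\mathscr V)$ is a lattice in the space of cusp forms (Lemma 2.1). The generic fibres of the members of $\mathfrak V$ are sums of irreducible automorphic bundles, and every irreducible one occurs. So, by Brauer–Nesbitt, $\mathcal E$ does not depend on the integral model. For commutative $\mathbb T$, it is the set of reductions of eigensystems of holomorphic cusp forms of level $K_pK$ and arbitrary weight.

### 1.2. Previous results

Serre [Se] showed that a modular curve and its supersingular locus carry the same mod $p$ eigensystems. Ghitza extended this to Siegel varieties and proved that all these eigensystems are cuspidal [Gh1, Gh2]. See [FG] for recent work on Shimura curves. The strongest general results I know are the following, all at hyperspecial level.

- Goldring–Koskivirta [GK, Thm. 11.1.1] and Terakado–Yu [TY] treat Hodge type. They compare $H^0$ on $S_K$ with $H^0$ on the minimal Ekedahl–Oort stratum and on basic central leaves, respectively. Outside the compact and PEL cases they assume an ampleness hypothesis $(\star)$ on the toroidal boundary.
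- Reppen [Re, Thm. A] proves in case (A) that $H^0$ on $S_K$ and on $Y_K$ give the same eigensystems, provided $S_K$ is **proper** and $Y$ is **closed**.
- If $S_K$ is proper, or of Hodge type with the same proviso about $(\star)$, then [Re, §3.3] gives one inclusion for locally closed $Y$. It gives the other under extra conditions: for example, if $Y$ is proper, meets the basic locus, or is an Ekedahl–Oort or length stratum.
- Boxer [Bo] and [GK] use Hasse invariants to move eigensystems from $H^i$ of the whole compactified variety to $H^0$. They do not treat arbitrary $Y$.

### 1.3. New results

**Theorem 1.** *In case (A) or (B), let $Y$ be any nonempty Hecke-stable locally closed subscheme of $S$, or more generally of $\mathscr S\otimes\mathfrak o/\varpi^n$.*

*(a) The set $\mathcal E$ is finite, and*
$$\bigcup_{\mathscr V\in\mathfrak V}\operatorname{JH}H^0(Y_K,\mathscr V)=\mathcal E.$$
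*In particular, $Y_K$ and $S_K$ carry the same eigensystems.*

*(b) Suppose that the closure of $Y_K$ is proper, which is automatic if $S_K$ is proper. Then each $H^i(Y_K,\mathscr V)$ is a union of $\mathbb T$-submodules of finite $\mathfrak o$-length, and*
$$\bigcup_{i\ge0}\ \bigcup_{\mathscr V\in\mathfrak V}\operatorname{JH}H^i(Y_K,\mathscr V)=\mathcal E.$$

Part (a) removes both hypotheses of Reppen's main theorem and needs no condition on the boundary. It covers every Newton stratum, every central leaf and every nonempty intersection of Hecke-stable strata. In case (B) it also covers bad reduction and $p=2$. Part (b) extends his theorem to all degrees, again for nonclosed $Y$. I make no claim about $i>0$ when the closure of $Y_K$ is not proper.

**Theorem 2.** *For a datum of Hodge type, any two levels $K_p$ and $K'_p$ give the same set $\mathcal E$, provided $K$ is sufficiently small for both.*

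Call an orbit $x\Gamma\subset S(k)$ *finite* if its image in $S_K$ is finite. This does not depend on $K$.

**Theorem 3.** *In case (A) or (B), every nonempty closed Hecke-stable subset of $S$ contains a finite orbit.*

Statements like Theorem 3 are a step in the Chai–Oort approach to the Hecke orbit conjecture in the Siegel and PEL cases [Ch, Xi]. See [DvH] for that conjecture in Hodge type. We borrow Chai's idea of using quasi-affineness of Ekedahl–Oort strata to reach the boundary. There we use a direct argument with unipotent Hecke operators, which in Hodge type works at every prime and level.

Restriction to a finite orbit, and lifting from it, go back to [Se, Gh1, GK]. Passing to a smallest stratum that meets $Y$ is an idea of [Re]. Our induction in higher degree is modelled on [Bo, GK], but takes place in a category of sheaves that is stable under subquotients and $\mathcal Ext$. This is what allows arbitrary $Y$.

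## 2. Preliminaries

### 2.1. Equivariant sheaves

"Sufficiently small" includes the conditions that $K_pK$ is neat and that $\mathscr S\to\mathscr S_K$ is a pro-étale $K$-torsor.

An *equivariant sheaf* $\mathcal F$ is a quasi-coherent sheaf $\mathcal F_K$ on $\mathscr S_K$, together with an action of $\Gamma$ on its pullback to $\mathscr S$ extending the natural action of $K$. Constructions that commute with étale base change preserve equivariance. Examples are kernels, cokernels, $\mathcal Ext$, supports, reduced structures and scheme-theoretic closures.

Pullback and trace along the finite étale Hecke correspondences make $H^i(\mathcal F):=H^i(\mathscr S_K,\mathcal F_K)$ a $\mathbb T$-module. They are natural in the derived category, so long exact sequences and the local-to-global spectral sequence for $\operatorname{Ext}$ are $\mathbb T$-equivariant.

If $0\to M'\to M\to M''$ is exact, then $\operatorname{JH}M\subset\operatorname{JH}M'\cup\operatorname{JH}M''$. If $M$ is finitely generated over $\mathfrak o$, then $\operatorname{JH}M=\operatorname{JH}(M/\varpi)$, and this set contains $\operatorname{JH}$ of every subquotient of $M$.

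### 2.2. Results quoted in case (A)

**(A1)** The group $\Gamma$ is transitive on the connected components of $\mathscr S$. The tower $S$ and its $\Gamma$-action are defined over a finite field.

There is a datum $(G_1,X_1)$ of Hodge type, with hyperspecial level and the same adjoint datum, whose canonical model $\mathscr S_1$ is as in (B). There are equivariant maps
$$\mathscr S\xrightarrow{\,f\,}\mathscr S^{\rm ad}\xleftarrow{\,f_1\,}\mathscr S_1$$
which are finite at finite level. On neutral components, $f_1=f\circ h$, where $h:\mathscr S_1^+\to\mathscr S^+$ is finite and surjective at finite level [Ki, 2.2.5 and §3.4]. The connected components of $\mathscr S_{1,K_1}$ have connected special fibres [MP, Cor. 4.1.11].

**(A2)** Automorphic bundles extend to equivariant bundles on $\mathscr S$ [Lo]. Their special fibres are pulled back along a $\Gamma$-invariant map from $S$ to the stack of $G$-zips [IKY]; see also [MY] and [Re, §2.2]. The Kodaira–Spencer isomorphism identifies $\Omega^1_S$ equivariantly with the bundle attached to a representation of $L$.

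### 2.3. The line bundle $\omega$

**Lemma 2.1.** *There is an automorphic line bundle $\omega$, which in case (B) is the one already defined, with the following properties.*

1. *It is ample on $\mathscr S_K$, and $\mathfrak V$ is stable under tensoring with $\omega$.*
2. *For every finite subset of $S_K(k)$, some $s\in C(\omega^n)$ with $n>0$ vanishes at none of its points.*

*Moreover, each $C(\mathscr V)$ is finitely generated over $\mathfrak o$.*

*Proof.* In case (B), the map $\mathscr S_K\to\mathscr A_{\tilde K}$ is finite. A power of $\omega$ extends to an ample bundle on the projective minimal compactification of $\mathscr A_{\tilde K}$ [FC, V.2; MP, Thm. 3]. This gives (1).

For (2), pull back a section of a power of $\omega$ which vanishes on the boundary and at none of the given points. The pullback is cuspidal. Indeed, in characteristic zero the Siegel map extends to suitable toroidal compactifications, sends boundary to boundary, and respects the canonical extension of $\omega$.

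In case (A), let $\lambda$ be the Hodge line bundle on $\mathscr S_1$, attached to a character $\chi_1$ of the Levi subgroup $L_1$. The map $Z(G_1)\to G_1^{\rm ab}$ is an isogeny. Hence there are $n>0$ and a character $\psi$ of $G_{1,F}$ such that $\chi_1^n\psi^{-1}$ factors through $L_1/Z(G_1)=L/Z(G)$. Let $\omega$ be the line bundle on $\mathscr S$ attached to this character. Tensoring with it preserves $\mathfrak V$.

The bundle attached to $\psi$ comes from a zero-dimensional Shimura variety, so it is trivial on each component of the generic fibre. Thus $h^*\omega\cong\lambda^n$ on the generic fibre of $\mathscr S^+_{1,K_1}$, compatibly with cusp forms. This scheme is smooth with connected special fibre. After scaling by a power of $p$, the isomorphism therefore extends over $\mathfrak o$.

The map $h$ is finite and surjective between connected regular schemes, hence flat. So ampleness descends to $\mathscr S_K^+$. Property (2) descends by taking the norm of a cusp form that is nonzero at all preimages of the given points. The norm is cuspidal because over $\mathbb C$ it is a product of translates of a cusp form. By (A1), every component of $\mathscr S_K$ is a Hecke translate of the neutral component at a conjugate level. Taking suitable powers on each component proves (2).

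Finally, every component of $\mathscr S_K$ meets $S_K$. In case (B), it contains a CM point, and CM abelian varieties have potentially good reduction. Case (A) follows using $h$. Thus no nonzero section of $\mathscr V$ is infinitely divisible by $\varpi$. So $C(\mathscr V)$ is a submodule of a finite-dimensional $F$-space and contains no line. Since $\mathfrak o$ is complete, it is finitely generated. ∎

For $x\in S(k)$, let $\Delta_x\subset\Gamma$ be its stabilizer. It acts on the fibre $\mathcal F(x)$ of every equivariant sheaf. Let $\mathcal R_x$ be the set of composition factors of the $k[\Delta_x]$-modules $\mathscr V(x)$, for $\mathscr V\in\mathfrak V$.

**Lemma 2.2.**

1. *Every nonempty reduced closed Hecke-stable $Z\subset S$ has a nonempty Hecke-stable open subscheme on which some $\omega^r$, $r>0$, has a nowhere vanishing $\Gamma$-invariant section.*
2. *The set $\mathcal R_x$ is finite and contains the trivial representation. It is closed under duals and under taking composition factors of tensor products.*
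3. *In case (B), let $N_x$ be the kernel of the action of $\Delta_x$ on $\mathcal W(x)$. Then $\mathcal R_x$ consists of all irreducible representations of the finite group $\Delta_x/N_x$.*

*Proof.* The tower $S$ carries an equivariant $G'$-zip. In case (A), $G'$ is the reduction of $G$. In case (B), $G'=\mathrm{GL}_{2g}$ and the zip is $H^1_{\rm dR}(A)$ [MW].

The stack of such zips is $[E\backslash G'_k]$ [PWZ]. Here $E$ consists of the pairs $(a,b)$ in a product of two parabolic subgroups for which the Levi part of $b$ is the Frobenius image of the Levi part of $a$. It acts by $v\mapsto avb^{-1}$, with finitely many orbits. The bundle $\omega$ comes from a character of $E$.

If $(a,b)\in E(k)$ fixes a point, then $a$ and $b$ are conjugate. In a faithful $\mathbb F_p$-representation of $G'$, the characteristic polynomial of $a$ is then Frobenius-invariant, so it has coefficients in $\mathbb F_p$. Hence the $k$-points of each stabilizer form a group of finite exponent. In particular, each character of a stabilizer group scheme has finite image in $\mathbb G_m$, and so has finite order.

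Among the $E$-orbits meeting the image of $Z$, choose one of largest dimension. Its preimage in $Z$ is open, nonempty and Hecke-stable. Being reduced, this preimage maps to the classifying stack of a stabilizer. A power of $\omega$ is trivial on that stack, which proves (1).

In case (A), $\mathcal R_x$ is the set of composition factors of algebraic representations of $L_k$, restricted along a homomorphism $\Delta_x\to L(k)$. This gives the closure properties. The image of $\Delta_x$ has finite exponent by the above, so its Zariski closure has unipotent identity component. Hence $\mathcal R_x$ is finite.

In case (B), $\Delta_x$ acts on $A_x$ by prime-to-$p$ quasi-isogenies. It therefore acts on $\mathcal W(x)$ through the finite ring $\operatorname{End}(A_x)/p$. The group $N_x$ acts trivially on every $\mathscr V(x)$. Every irreducible representation of a finite group is a composition factor of a tensor power of a faithful one. This proves (3), and hence (2). ∎

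## 3. Finite orbits

### 3.1. A degeneration lemma

We use Mumford's construction [FC, Ch. III; MP, §1.2] in the following form. Let $R$ be a complete normal Noetherian local domain, and let $U\subset\operatorname{Spec}R$ be the complement of an effective Cartier divisor. Consider a principally polarized $1$-motive $[\iota:\Xi\to J]$ over $U$, whose semi-abelian part extends over $R$ with constant toric rank and whose period pairing is positive.

To this is attached a principally polarized abelian scheme over $U$, whose torsion subgroup schemes are those of the $1$-motive. The construction is compatible with local base change of pairs $(R,U)$. For $R=k[[t]]$ it gives every semistable principally polarized abelian variety over $k((t))$, as the rigid analytic quotient $J/\iota(\Xi)$.

Fix a prime $\ell\ne p$ and a generator $\epsilon=(\epsilon_n)_{n\geq 0}$ of $\mathbb Z_\ell(1)$. Choose compatible roots $t^{1/\ell^n}$, and an element $\sigma$ of the absolute Galois group of $k((t))$ with $\sigma(t^{1/\ell^n})=\epsilon_nt^{1/\ell^n}$.

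**Lemma 3.1.** *Let $A$ be a semistable principally polarized abelian $g$-fold over $k((t))$. Suppose that its reduction has toric rank $r>0$ and abelian part $B$. Then $\nu=\sigma-1$ satisfies $\nu^2=0$ on $T_\ell A$.*

*For $m\ge0$, let $A_m$ be the principally polarized abelian variety, $\ell$-power isogenous to $A$, with Tate lattice $(1+\ell^{-m}\nu)T_\ell A$. The Zariski closure of the points $[A_m]$ in the coarse moduli space over $k$ contains a geometric point $[A']$ with*
$$A'[p]\cong B[p]\times(\mu_p\times\mathbb Z/p)^r.$$

*Proof.* Write $A=J/\iota(\Xi)$, where $J$ is an extension of an abelian scheme over $k[[t]]$ by a split torus $T$. Every element of $J(k((t)))$ is uniquely the product of an element of $J(k[[t]])$ and the value at $t$ of a cocharacter of $T$. Hence
$$\iota(y)=\iota_0(y)\cdot b(y)(t)$$
for homomorphisms $\iota_0:\Xi\to J(k[[t]])$ and $b:\Xi\to X_*(T)$.

The polarization identifies $\Xi$ with $X^*(T)$ and makes $b$ a positive definite symmetric form. The period pairing is $\tau_0(y,y')\,t^{b(y,y')}$, where $\tau_0$ is a symmetric trivialization of the relevant biextension over $k[[t]]$.

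Over $k[[t,u]]$, replace this pairing by $\tau_0(y,y')\,u^{b(y,y')}$. Equivalently, take the periods $\iota_0(y)\,b(y)(u)$. The new pairing is still symmetric and positive. We obtain a principally polarized abelian scheme $\mathcal A$ over
$$U=\operatorname{Spec}k[[t,u]][1/u].$$

We claim that its fibre $A^{(m)}$ at $u=\epsilon_mt$ is $A_m$. Choose a basis $y_i$ of $\Xi$ and compatible $\ell$-power roots of the $\iota_0(y_i)$. These roots lie in $J(k[[t]])$, as does all $\ell$-power torsion of $J$, because $[\ell]$ is finite étale and $k[[t]]$ is strictly henselian. Together with the roots of $t$, they define elements $e_i$ with
$$T_\ell A=T_\ell J\oplus\bigoplus_i\mathbb Z_\ell e_i,\qquad \nu(T_\ell J)=0,\qquad \nu e_i=b(y_i)(\epsilon)\in T_\ell T.$$
In particular $\nu^2=0$. Using the roots $\epsilon_{m+n}t^{1/\ell^n}$ of $\epsilon_mt$, define $e_{i,m}\in T_\ell A^{(m)}$ in the same way.

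The periods of $A$ and $A^{(m)}$ agree on $\ell^m\Xi$. So both varieties receive an $\ell$-power isogeny from $J/\iota(\ell^m\Xi)$. The resulting quasi-isogeny between them is the identity on $J$ and on $\Xi$, so it respects the polarizations. Under it,
$$\ell^me_{i,m}=\ell^me_i+b(y_i)(\epsilon).$$
Thus $T_\ell A^{(m)}=(1+\ell^{-m}\nu)T_\ell A$, which proves the claim.

The ideals $(u-\epsilon_mt)$ are infinitely many distinct height one primes, so they are Zariski dense in $U$. Therefore all of $U$ maps into the closure of the points $[A_m]$.

Let $A'$ be the geometric fibre of $\mathcal A$ at $t=0$. Its $p$-torsion has a filtration with graded pieces $\mu_p^r$, $B[p]$ and $(\mathbb Z/p)^r$. Over an algebraically closed field, a finite commutative group scheme killed by $p$ is the product of its multiplicative, local-local and étale parts. The first and last are powers of $\mu_p$ and $\mathbb Z/p$. So the filtration splits. ∎

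### 3.2. Hodge type

We also use the Ekedahl–Oort stratification of the Siegel variety over $k$ by the isomorphism type of $A[p]$. There are finitely many strata, and the boundary of each is a union of strata of smaller dimension [Oo].

The stratification extends to the minimal compactification. A boundary point with abelian part $B$ of dimension $g-r$ is given the type of $B[p]\times(\mu_p\times\mathbb Z/p)^r$. The extended strata are affine [Bo, §1.5 and Ch. 6]. Their quasi-affineness [Oo, §6] would suffice here.

**Proposition 3.2.** *In case (B), let $\Gamma'\subset\Gamma$ be a subgroup containing $K$ and all unipotent elements of $G(\mathbb Q_\ell)$. Every nonempty closed $\Gamma'$-stable subset $Z\subset S$ contains a nonempty closed $\Gamma'$-stable subset with finite image in $S_K$.*

*Proof.* We may shrink $K$ so that it lies in a principal Siegel level $N\ge3$. Among the Siegel Ekedahl–Oort strata that meet the image of $Z$, choose one of smallest dimension, of type $\xi$. Its preimage in $Z$ is closed. It is $\Gamma'$-stable because prime-to-$p$ isogenies preserve $A[p]$. Replace $Z$ by this preimage. We show that its image $Z_K$ is finite.

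Otherwise $Z_K$ contains a curve. Its smooth projective model $\bar C$ has a nonconstant map $\phi$ to the Siegel minimal compactification. It suffices to show that every point $\phi(c)$ has type $\xi$, since the stratum of type $\xi$ is affine.

If $\phi(c)$ is an interior point, this holds because the image of $Z_K$ in the Siegel variety is closed.

Suppose $\phi(c)$ is on the boundary. Completing at $c$ and making a finite extension gives a point $z\in Z_K(k((t)))$ for which $A_z$ is semistable of positive toric rank. Lift $z$ to a point $\tilde z$ of $Z$ over the separable closure. Then $\sigma\tilde z=\tilde z\gamma$ for some $\gamma\in K$.

The level structure of $\tilde z$ identifies $\gamma_\ell$ with the operator $1+\nu$ of Lemma 3.1. So $1+a\nu\in G(\mathbb Q_\ell)$ for all integers $a$, and by Zariski density for all $a\in\mathbb Q_\ell$. These elements are unipotent. Hence all the points $\tilde z\cdot(1+\ell^{-m}\nu)$ lie in $Z$.

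The abelian varieties at these points are the $A_m$ of Lemma 3.1. The image of $Z_K$ in the coarse moduli space is closed, so it contains $[A']$. Thus $B[p]\times(\mu_p\times\mathbb Z/p)^r$ has type $\xi$, which says that $\phi(c)$ has type $\xi$. ∎

### 3.3. Proof of Theorem 3

In case (B), apply Proposition 3.2 with $\Gamma'=\Gamma$.

In case (A), let $G^{\rm sc}$ be the simply connected cover of $G^{\rm ad}$, and put $\Gamma^{\rm sc}=G^{\rm sc}(\mathbb A_f^p)$. Its images in the prime-to-$p$ adelic groups of $G$, $G_1$ and $G^{\rm ad}$ contain the commutator subgroups, so they are normal. They also contain the unipotent elements at $\ell$. Shrinking levels, assume that $K$ and $K_1$ map into a sufficiently small level $K^{\rm ad}$.

Let $Z\subset S$ be nonempty, closed and Hecke-stable. By (A1), the set
$$Z_1=f_1^{-1}\big(f(Z)K^{\rm ad}\big)$$
is nonempty, closed and $\Gamma^{\rm sc}K_1$-stable. Proposition 3.2 gives a nonempty closed $\Gamma^{\rm sc}K_1$-stable subset $O_1\subset Z_1$ which is finite modulo $K_1$. Then
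$$O=Z\cap f^{-1}\big(f_1(O_1)K^{\rm ad}\big)$$
is nonempty and $\Gamma^{\rm sc}K$-stable, and $O/K$ is a finite set of closed points. Put $n=|O/K|$. It remains to show that $O\Gamma/K$ is finite.

Let $\gamma\in\Gamma$. The subgroup $\Gamma^{\rm sc}K$ is normal in $\Gamma$, so both $K$ and $\gamma K\gamma^{-1}$ act on $O$, and they act freely. Their intersection has the same index in each, because $\Gamma$ is unimodular. Hence
$$|O\gamma/K|=|O/\gamma K\gamma^{-1}|=n.$$

Choose $q$ such that the tower, the action and the points of $O/K$ are defined over $\mathbb F_q$. Then $O$ is stable under the $q$-Frobenius, and so is $O\gamma$. A Frobenius-stable set of $n$ points lies in $S_K(\mathbb F_{q^{n!}})$. This finite set is independent of $\gamma$, so $O\Gamma/K$ is finite. ∎

## 4. Admissible sheaves

Let $(R,\mathfrak m)$ be a Noetherian local ring with residue field $k$. Let a group $\Delta$ act on $R$, trivially on $k$. Let $\mathcal R$ be a set of irreducible finite-dimensional $k$-representations of $\Delta$ which contains the trivial one and has the closure properties of Lemma 2.2(2).

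Call a finitely generated $R$-module $M$ with a semilinear $\Delta$-action *admissible* if all composition factors of $M/\mathfrak mM$ lie in $\mathcal R$.

**Lemma 4.1.** *If $\mathfrak m$ is admissible, then admissible modules are closed under subquotients, extensions, tensor products and all $\operatorname{Ext}_R^q$.*

*Proof.* Quotients, extensions and tensor products are immediate. If $M$ is admissible, so is $\mathfrak m^jM/\mathfrak m^{j+1}M$, which is a quotient of $(\mathfrak m/\mathfrak m^2)^{\otimes j}\otimes M/\mathfrak mM$.

For a stable submodule $M'\subset M$, Artin–Rees gives $M'\cap\mathfrak m^nM\subset\mathfrak mM'$ for large $n$. So $M'/\mathfrak mM'$ is a subquotient of $M/\mathfrak m^nM$, and $M'$ is admissible.

Let $P$ be a complex of finitely generated modules. Artin–Rees, applied to the cycles in $P_q$, shows that
$$\ker\big(H_q(P)\to H_q(P/\mathfrak m^nP)\big)\subset\mathfrak mH_q(P)\qquad(n\gg0).\tag{1}$$

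We show by induction on $q$ that $\operatorname{Tor}_q(M,k)$ is admissible for every admissible $M$. The case $q=0$ is the definition. For $q>0$, the module $\operatorname{Tor}_q(k,k)\cong\operatorname{Tor}_{q-1}(\mathfrak m,k)$ is admissible by induction. For a $k$-representation $V$ we have $\operatorname{Tor}_q(V,k)=V\otimes_k\operatorname{Tor}_q(k,k)$. The $\mathfrak m$-adic filtration now shows that $\operatorname{Tor}_q(M/\mathfrak m^nM,k)$ is admissible.

Apply (1) to the tensor product of $M$ with a resolution of $k$ by finite free modules. For large $n$, the natural map
$$\operatorname{Tor}_q(M,k)\to\operatorname{Tor}_q(M/\mathfrak m^nM,k)$$
is then injective. It is equivariant by naturality, which completes the induction.

By duality, $\operatorname{Ext}^q(M,k)$ is admissible. If $M'$ is admissible, the $\mathfrak m$-adic filtration shows that $\operatorname{Ext}^q(M,M'/\mathfrak m^nM')$ is too. Apply (1) to $\operatorname{Hom}(P,M')$, where $P$ is a resolution of $M$ by finite free modules. It shows that $\operatorname{Ext}^q(M,M')/\mathfrak m$ is an equivariant subquotient of $\operatorname{Ext}^q(M,M'/\mathfrak m^nM')$ for large $n$. ∎

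For $x\in S(k)$, let $(R_x,\mathfrak m_x)$ be the completed local ring of $\mathscr S_K$ at the image of $x$. It does not depend on $K$, and $\Delta_x$ acts on it. Call an equivariant coherent sheaf *admissible* if, for every $x$, its completed stalk is admissible with respect to $\mathcal R_x$. The members of $\mathfrak V$ are admissible by definition.

**Lemma 4.2.**

1. *Each $\mathfrak m_x$ is admissible. Hence admissible sheaves are closed under equivariant subquotients, extensions, tensor products and $\mathcal Ext^q$.*
2. *In case (B), let $\pi:\mathscr S'\to\mathscr S$ be the map of models attached to an open subgroup $K_p'\subset K_p$ and the same Siegel embedding. Then $\pi_*\mathcal O_{\mathscr S'}$ is admissible.*

*Proof.* In case (A), $\mathfrak m_x/\mathfrak m_x^2$ is an extension of $\Omega^1_S(x)$ by the trivial representation spanned by $p$. So (A2) gives the result.

Consider case (B). By Kolchin's theorem and Lemma 2.2(3), a finite-dimensional representation of $\Delta_x$ is admissible as soon as every element of the normal subgroup $N_x$ acts unipotently on it.

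Let $(R_y,\mathfrak m_y)$ be the completed local ring of the Siegel scheme over $\mathfrak o$ at the image $y$ of $x$. The tangent space of its special fibre embeds equivariantly in $\operatorname{Hom}(\operatorname{gr}^1,\operatorname{gr}^0)$, formed from $H^1_{\rm dR}(A_x)$. So $\mathfrak m_y$ is admissible, and Lemma 4.1 applies to $(R_y,\Delta_x,\mathcal R_x)$.

Let $D_n$ be the finite $R_y$-algebra of functions on $A[p^n]^{2g}$. An element of $N_x$ acts unipotently on $H^1_{\rm dR}(A_x)$, which is the Dieudonné module modulo $p$. It therefore has $p$-power order on $A_x[p^n]$, and so acts unipotently on $D_n/\mathfrak m_yD_n$. Thus $D_n$ is admissible.

Let $K_p(n)$ be the intersection of $G(\mathbb Q_p)$ with the Siegel principal congruence subgroup of level $p^n$. Choose $n$ with $K_p(n)\subset K'_p$, and let $\mathscr S^{(n)}$ be the corresponding model. By normality, the universal level structure extends to an equivariant map
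$$\mathscr S^{(n)}\to A[p^n]^{2g}$$
over the Siegel tower. At level $K$, and for a suitable Siegel level $\tilde K\supset K$, this map is a closed immersion on generic fibres [Ki, Lemma 2.1.2].

Push forward the structure sheaves of $\mathscr S'$ and $\mathscr S^{(n)}$ to $\mathscr S$, and let $R'\subset R^{(n)}$ be their completed stalks at $x$. These are finite $R_y$-modules without $p$-torsion. The equivariant map $D_n\to R^{(n)}$ has cokernel killed by some $p^m$. So $R'\cong p^mR'$ is a subquotient of $D_n$, and is admissible over $R_y$. This proves (2).

Taking $K'_p=K_p$ shows that $R_x$ is admissible over $R_y$. So is its subquotient $\mathfrak m_x/\mathfrak m_x^2$, which proves (1). ∎

## 5. Proofs of Theorems 1 and 2

A *block* is a minimal nonempty open and closed Hecke-stable subscheme $\mathscr B\subset\mathscr S$. In case (A) there is only one. Let $C_{\mathscr B}(\mathscr V)$ be the summand of $C(\mathscr V)$ supported on $\mathscr B$. Give each finite orbit $O$ its reduced structure, and put
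$$\mathcal E(\mathscr B)=\bigcup_{\mathscr V\in\mathfrak V}\operatorname{JH}C_{\mathscr B}(\mathscr V),\qquad \mathcal E(O)=\bigcup_{\mathscr V\in\mathfrak V}\operatorname{JH}H^0(O_K,\mathscr V).$$

### 5.1. Comparison with a finite orbit

**Lemma 5.1.** *Let $O=x\Gamma$ be a finite orbit, with ideal sheaf $\mathcal I\subset\mathcal O_{\mathscr S}$.*

1. *The set $\mathcal E(O)$ is finite. If $\mathcal F$ is admissible, then $\operatorname{JH}H^0(\mathcal F/\mathcal I^n\mathcal F)\subset\mathcal E(O)$ for all $n$.*
2. *For each $\mathscr V\in\mathfrak V$ there is $N\geq0$ such that $\omega^N|_O$ is equivariantly trivial and the restriction map*
$$C(\mathscr V\otimes\omega^N)\to H^0(O_K,\mathscr V\otimes\omega^N)\cong H^0(O_K,\mathscr V)$$
*is surjective.*
3. *If $\mathscr B$ is the block containing $O$, then $\mathcal E(O)=\mathcal E(\mathscr B)$.*

*Proof.* (1) For a finite-dimensional representation $\rho$ of $\Delta_x$, let $\mathcal M(\rho)$ be the Hecke module of $\Delta_x$-equivariant functions $\Gamma/K\to\rho$. An equivariant coherent sheaf $\mathcal G$ on $O$ satisfies $H^0(\mathcal G)=\mathcal M(\mathcal G(x))$.

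The group $\Delta_x$ acts freely on $\Gamma/K$, with finitely many orbits. So $\mathcal M$ is exact and has finite-dimensional values. Therefore
$$\mathcal E(O)=\bigcup_{\rho\in\mathcal R_x}\operatorname{JH}\mathcal M(\rho).$$
This set is finite by Lemma 2.2(2). It contains $\operatorname{JH}H^0(\mathcal G)$ whenever $\mathcal G$ is admissible. Apply this to the sheaves $\mathcal I^j\mathcal F/\mathcal I^{j+1}\mathcal F$.

(2) By Lemma 2.2(1), $\omega^r|_O$ is equivariantly trivial for some $r>0$. For $z\in O_K$, let $\mathcal I_z$ be the ideal of $O_K\smallsetminus\{z\}$. By ampleness, there is a multiple $N_0$ of $r$ such that all the sheaves $\mathcal I_z\otimes\mathscr V\otimes\omega^{N_0}$ are globally generated. So finitely many global sections of $\mathscr V\otimes\omega^{N_0}$ span $H^0(O_K,\mathscr V\otimes\omega^{N_0})$.

On the generic fibre, these sections have poles of finite order along the toroidal boundary. Take a cusp form $s$ as in Lemma 2.1(2), nowhere zero on $O_K$. For large $m$, multiplying by $s^{rm}$ makes all the sections cuspidal, and their restrictions still span.

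(3) Part (2) gives $\mathcal E(O)\subset\mathcal E(\mathscr B)$.

For the converse, note that the Hecke maps are finite étale, so they map components onto components. The union of the components that meet $O_K$ is therefore Hecke-stable, and so equals $\mathscr B_K$. These components are integral, since $\mathscr S_K$ is normal.

Put $M=C_{\mathscr B}(\mathscr V)$ and $M_n=\ker(M\to H^0(\mathscr V/\mathcal I^n\mathscr V))$. Krull's intersection theorem gives $\bigcap_nM_n=0$. As $M$ is finitely generated over the complete ring $\mathfrak o$, Chevalley's lemma gives $M_n\subset\varpi M$ for some $n$. So $M/\varpi M$ is a subquotient of $H^0(\mathscr V/\mathcal I^n\mathscr V)$, and (1) applies. ∎

**Proposition 5.2.** *Let $\mathcal F$ be an admissible sheaf, killed by a power of $p$ and supported on a block $\mathscr B$. Then $\operatorname{JH}H^0(\mathcal F)\subset\mathcal E(\mathscr B)$.*

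*Proof.* We use Noetherian induction on the support. If $\mathcal F\ne0$, Theorem 3 gives a finite orbit $O$ in its support. Let $\mathcal I$ be the ideal of $O$.

At each level, let $\mathcal F'\subset\mathcal F$ be the largest coherent subsheaf whose support is disjoint from $O$. This subsheaf is equivariant. Indeed, a Hecke map sends closed sets disjoint from $O$ to closed sets disjoint from $O$, and taking sections with support in a closed set commutes with étale pullback. The sheaf $\mathcal F'$ is admissible and has strictly smaller support.

Let $M\subset H^0(\mathcal F)$ be a $\mathbb T$-submodule which is finitely generated over $\mathfrak o$. It has finite length, so the kernels
$$M_n=\ker\big(M\to H^0(\mathcal F/\mathcal I^n\mathcal F)\big)$$
are constant for large $n$. By Krull's theorem, a section in this stable kernel vanishes in a neighbourhood of $O_K$. So it lies in $H^0(\mathcal F')$.

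For large $n$, the induction hypothesis thus applies to $M_n$. Parts (1) and (3) of Lemma 5.1 apply to $M/M_n$. ∎

### 5.2. Proof of Theorem 2

We work in case (B), and prove also that $\mathcal E(\mathscr B)$ does not depend on the block.

Let $\pi:\mathscr S'\to\mathscr S$ be as in Lemma 4.2(2). A block $\mathscr B'$ of $\mathscr S'$ maps onto a block $\mathscr B$ of $\mathscr S$. Pullback of cusp forms is injective, so $\mathcal E(\mathscr B)\subset\mathcal E(\mathscr B')$. Conversely, there is an injection
$$C_{\mathscr B'}(\pi^*\mathscr V)/\varpi\hookrightarrow H^0\big(\mathscr V\otimes\pi_*\mathcal O_{\mathscr B'}/\varpi\big).$$
The sheaf on the right is admissible by Lemma 4.2. Proposition 5.2 now gives $\mathcal E(\mathscr B')=\mathcal E(\mathscr B)$.

Let $c$ be a connected component of the Shimura tower over $F$ with infinite level at all primes. Define $\mathcal E(c)$ using the block that contains the image of $c$ at a level $K'_p\subset K_p$. We have just shown that the choice of $K'_p$ does not matter. By Brauer–Nesbitt, $\mathcal E(c)$ is determined by the Hecke modules of cusp forms on the generic fibre of that block.

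By definition, $\mathcal E(c\gamma)=\mathcal E(c)$ for $\gamma\in\Gamma$. For $\gamma\in G(\mathbb Q_p)$, choose $K'_p$ so that both $K'_p$ and $\gamma^{-1}K'_p\gamma$ lie in $K_p$. Translation by $\gamma$ identifies the two generic fibres and their cusp forms, and commutes with $\Gamma$. So again $\mathcal E(c\gamma)=\mathcal E(c)$.

The group $G(\mathbb A_f)$ is transitive on the components $c$. Hence all blocks, at all levels contained in $K_p$, give the same set. Two arbitrary levels at $p$ are compared through their intersection. ∎

From now on we may write $\mathcal E(O)=\mathcal E(\mathscr B)=\mathcal E$ in both cases. In particular, $\mathcal E$ is finite.

### 5.3. Higher cohomology

**Proposition 5.3.** *Let $\mathcal F$ be an admissible sheaf, killed by a power of $p$, whose support is proper over $k$. Then $\operatorname{JH}H^i(\mathcal F)\subset\mathcal E$ for all $i$.*

*Proof.* Call such a sheaf *good* if the conclusion holds. All cohomology groups here have finite length. So if two terms of a short exact sequence are good, the third is good.

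We use Noetherian induction on the reduced support $Z$. Filtering by powers of the ideal of $Z$, we may assume that $\mathcal F$ is an $\mathcal O_Z$-module.

Lemma 2.2(1) gives a nonempty Hecke-stable open subscheme $j:Z^\circ\hookrightarrow Z$ and an invariant trivialization $\theta$ of $\omega^r$ on $Z^\circ$. By Serre vanishing, choose $m$ such that $\mathcal F'=\mathcal F\otimes\omega^{rm}$ has no higher cohomology. Then $\mathcal F'$ is good by Proposition 5.2. Put
$$\mathcal G=\ker\Big(\mathcal F\oplus\mathcal F'\to j_*j^*\mathcal F',\quad(a,b)\mapsto\theta^ma-b\Big).$$
This is an equivariant coherent subsheaf of $\mathcal F\oplus\mathcal F'$, so it is admissible.

Both projections $\mathcal G\to\mathcal F$ and $\mathcal G\to\mathcal F'$ are isomorphisms over $Z^\circ$. Their kernels and cokernels are admissible with smaller support, so they are good. Since $\mathcal F'$ is good, $\mathcal G$ is good, and hence so is $\mathcal F$. ∎

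### 5.4. Proof of Theorem 1

Let $\bar Y$ be the scheme-theoretic closure of $Y$. It is Hecke-stable and killed by a power of $p$, and $Y$ is open and schematically dense in it.

*Every element of $\mathcal E$ occurs on $Y$.* By Theorem 3, $\bar Y$ contains a finite orbit $O$. An element of $\mathcal E=\mathcal E(O)$ occurs in some $H^0(O_K,\mathscr V)$. Choose $N$ as in Lemma 5.1(2), and let $M$ be the image of $C(\mathscr V\otimes\omega^N)$ in $H^0(\bar Y_K,\mathscr V\otimes\omega^N)$.

The module $M$ has finite length and surjects onto $H^0(O_K,\mathscr V)$. By schematic density, it injects into $H^0(Y_K,\mathscr V\otimes\omega^N)$. So the given element occurs there.

*Nothing else occurs.* Let $\mathcal J\subset\mathcal O_{\mathscr S}$ be the ideal of the reduced closed subscheme $\bar Y\smallsetminus Y$, and put $\mathcal F=\mathscr V|_{\bar Y}$. The sheaves $\mathcal J^m$ and $\mathcal F$ are subquotients of admissible sheaves. By Lemma 4.2, all the sheaves $\mathcal Ext^q(\mathcal J^m,\mathcal F)$ are admissible. They are supported on $\bar Y$ and killed by a power of $p$.

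Restriction to the complement of $V(\mathcal J)$ gives a $\mathbb T$-equivariant isomorphism [SGA2, Exp. II, Thm. 6]
$$\varinjlim_m\operatorname{Ext}^i_{\mathscr S_K}(\mathcal J_K^m,\mathcal F_K)\ \cong\ H^i(Y_K,\mathscr V).\tag{2}$$

For $i=0$, each term injects into the limit, because $\mathcal F$ has no nonzero local sections supported on $\bar Y\smallsetminus Y$. So a $\mathbb T$-submodule of $H^0(Y_K,\mathscr V)$ which is finitely generated over $\mathfrak o$ lies in $H^0(\mathcal Hom(\mathcal J^m,\mathcal F))$ for some $m$. Proposition 5.2 shows that its constituents lie in $\mathcal E$. This proves (a).

Now suppose that $\bar Y_K$ is proper. Apply Proposition 5.3 to the spectral sequence
$$H^a\big(\mathcal Ext^b(\mathcal J^m,\mathcal F)\big)\ \Longrightarrow\ \operatorname{Ext}^{a+b}_{\mathscr S_K}(\mathcal J_K^m,\mathcal F_K).$$
Every term of the limit in (2) then has finite length and has its constituents in $\mathcal E$. The module $H^i(Y_K,\mathscr V)$ is the union of the images of these terms. Together with (a), this proves (b). ∎

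### 5.5. Removing the boundary hypothesis from earlier work

**Corollary 5.4.** *Let $(G,X)$ be of Hodge type, with $p>2$ and $K_p$ hyperspecial. Let $S_K^\Sigma$ be the special fibre of a smooth toroidal compactification. As $\eta$ varies, each of the three families*
$$H^0(S_K^\Sigma,\mathscr V(\eta)^{\rm sub}),\qquad H^0(S_K^\Sigma,\mathscr V(\eta)^{\rm can}),\qquad H^0(S_K,\mathscr V(\eta))$$
*has $\mathcal E$ as its set of eigensystems. This is also the set of eigensystems of the algebraic modular forms attached in [TY] to a basic point. Thus the main comparison theorem of [TY] holds without $(\star)$.*

*Proof.* An element of $C(\mathscr V)$ is a section of $\mathscr V^{\rm sub}$ outside a subset of codimension at least two in the smooth integral compactification. It therefore extends, and we obtain inclusions
$$C(\mathscr V)/p\subset H^0(S_K^\Sigma,\mathscr V^{\rm sub})\subset H^0(S_K^\Sigma,\mathscr V^{\rm can})\subset H^0(S_K,\mathscr V).$$
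Theorem 1(a) for $Y=S$ gives the first assertion. Terakado and Yu prove, without using $(\star)$, that their algebraic modular forms have the same eigensystems as the automorphic forms on a basic central leaf. Theorem 1(a) for that leaf gives the second assertion. ∎
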